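\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Pairs}{\mathscr{P}}
\newcommand{\Rel}{\mathscr{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSH}{\operatorname{PSH}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The disc formula for subextensions]{A necessary and sufficient condition \\ for the disc formula for \\ plurisubharmonic subextensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
To a domain $W$ in an arbitrary complex manifold $X$ we associate a locally Stein Riemann domain $Y$ over $X$, made of equivalence classes of analytic discs with boundary in $W$. We prove that the L\'arusson-Poletsky disc formula for the largest plurisubharmonic subextension always holds on $Y$. When $X$ is a domain in a Stein manifold, we show that the formula holds on $X$ for all upper semicontinuous functions if and only if $Y=X$. It follows that the formula holds on envelopes of holomorphy, and that the sufficient conditions of L\'arusson and Poletsky are valid in every complex manifold.
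\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
By a theorem of Poletsky, the largest plurisubharmonic minorant of an upper semicontinuous function is the infimum of its averages over boundaries of analytic discs (\cite{Poletsky1991}, \cite{BuSchachermayer1992}; for manifolds, \cite{LarussonSigurdsson1998}, \cite{Rosay2003}). L\'arusson and Poletsky \cite{LarussonPoletsky2013} studied the corresponding problem for an upper semicontinuous function $\phi:W\to[-\infty,\infty)$ given only on a domain $W$ in a complex manifold $X$. Let
\[ S_X\phi=\sup\{u\in\PSH(X):u|W\leq\phi\}, \]
and let $E_X\phi(x)$ be the infimum of the boundary averages of $\phi$ over the analytic discs in $X$ with centre $x$ and entire boundary in $W$. Then $S_X\phi\leq E_X\phi$, and the {\it disc formula} is the statement that $S_X\phi=E_X\phi$ on $X$.

For $X$ a domain in a Stein manifold, L\'arusson and Poletsky proved the formula under either of two conditions on the topology of the space of discs (\cite{LarussonPoletsky2013}, Theorems 3 and 4). They showed that it can fail even if the discs cover $X$, and asked whether their theorems hold in arbitrary manifolds. Drinovec Drnov\v sek \cite{Drnovsek2012} proved the formula when $X$ has dimension $n\geq 2$ and $W$ is a superlevel set of an $(n-1)$-convex exhaustion of $X$. For an application to projective hulls, see \cite{Magnusson2014}.

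We determine $E_X\phi$ for every pair $W\subset X$. There is a smallest Riemann domain $\pi:Y\to X$ containing $W$ such that an analytic disc in $X$ lifts to $Y$ whenever its boundary does. We prove that the disc formula holds for $W\subset Y$ with no hypothesis at all, so that
\[ E_X\phi(x)=\inf_{y\in\pi^{-1}(x)}S_Y\phi(y), \qquad x\in X \]
(Theorem \ref{t:main}). In particular, the formula holds on $X$ if $\pi$ is bijective. This contains the three theorems just mentioned, answers the question of L\'arusson and Poletsky affirmatively, and gives the formula whenever $X$ is the envelope of holomorphy of $W$ (Corollary \ref{c:sufficient}). In the setting of \cite{LarussonPoletsky2013}, where $X$ is any domain in a Stein manifold, bijectivity of $\pi$ is also necessary, even if we only ask for the formula for continuous plurisubharmonic functions (Theorem \ref{t:iff}). Necessity does not extend to all manifolds (Example \ref{e:quotient}).

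Our construction owes much to J\"oricke \cite{Joricke2009}. She described the envelope of holomorphy of a domain $W$ in a Stein surface as a quotient of the space of those discs with boundary in $W$ that can be deformed through such discs to a constant. Our equivalence relation is modelled on hers, and the spikes and frames in Section \ref{s:formula} are versions of her trees and halos. The difference is that we must use discs in all homotopy classes. We pass from one class to another at discs that map a radius into $W$, by means of a variant of Poletsky's Riemann-Hilbert construction in which the winding of the boundary can start and stop at such discs.

\section{A Riemann domain of analytic discs}

\noindent
We first fix our conventions. Manifolds are connected and Hausdorff, domains are nonempty and connected, the constant $-\infty$ is plurisubharmonic, and $\inf\varnothing=\infty$. We write $D_r$ for the open disc in $\C$ of radius $r$ about $0$, $\D=D_1$, $\T=\partial\D$, and $\lambda$ for normalised arc length on $\T$. An analytic disc in a complex manifold $X$ is a continuous map $\overline\D\to X$, holomorphic on $\D$. We fix a distance on $X$ and give the space $\A_X$ of analytic discs the uniform distance.

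Throughout, $W$ is a domain in $X$, $\A$ is the open set of discs $f\in\A_X$ with $f(\T)\subset W$, and $c:\A\to X$ is the centre map $f\mapsto f(0)$. For $\phi$ upper semicontinuous on $W$,
\[ H_\phi(f)=\int_\T\phi\circ f\,d\lambda, \qquad E_X\phi(x)=\inf\{H_\phi(f):f\in\A,\ f(0)=x\}. \]

A {\it Riemann domain} over $X$ is a complex manifold $Y$ with a local biholomorphism $\pi:Y\to X$. Lifts through $\pi$ and sections of $\pi$ are understood to be continuous; lifts of holomorphic maps are then holomorphic. We use three standard facts.
\begin{itemize}
\item[(L1)] Two lifts of a map from a connected space coincide if they agree at one point.
\item[(L2)] A lift over a closed subset of a metric space extends to a lift over a neighbourhood of it.
\item[(L3)] Let $h_s:\overline\D\to X$ be maps depending continuously on a parameter $s$ in a Euclidean ball or an interval. If each $h_s$ has a lift $\tilde h_s$, and $\tilde h_s(w_0)$ is continuous in $s$ for one point $w_0$, then $\tilde h_s(w)$ is continuous in $(s,w)$ (the monodromy theorem).
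\end{itemize}

By Forstneri\v c (\cite{Forstneric2007}, Theorem 1.2), the graph of an analytic disc in $X$ has a neighbourhood in $\C\times X$ that is biholomorphic, by a map preserving the first coordinate, to an open set in $\C\times\C^n$, where $n=\dim X$. Near any of its points, $\A$ is thus identified with an open set in the Banach space $\A_{\C^n}$. Consequently every $f\in\A$ has a {\it product neighbourhood}: an open neighbourhood homeomorphic to $U\times B$, where $U$ is a coordinate ball about $f(0)$, $B$ is a ball in a Banach space, and $c$ becomes the projection onto $U$.

\begin{lemma} \label{l:moving}
Let $\Phi$ be a path in $\A$ and $\epsilon>0$. Every path in $X$ that is uniformly close enough to $c\circ\Phi$ is the path of centres of a path in $\A$ within $\epsilon$ of $\Phi$.
\end{lemma}

\begin{proof}
Divide the parameter interval into finitely many intervals, each mapped by $\Phi$ into a product neighbourhood, and define the new path on these in turn. Its $U$-coordinate is prescribed. For its $B$-coordinate take that of $\Phi$ plus a constant, which is zero on the first interval and is afterwards determined by continuity. The constants tend to zero as the given path tends to $c\circ\Phi$.
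\end{proof}

Call $f\in\A$ {\it anchored} if $f([0,1])\subset W$. This is an open condition. For $a\in\D$, let $m_a(\zeta)=(\zeta+a)/(1+\bar a\zeta)$. If $f\in\A$, then $f\circ m_a$ is anchored for real $a$ close to $1$, so every disc in $\A$ is joined by a path in $\A$ to an anchored disc.

Let $\Pairs=\{(f,g)\in\A\times\A:f(0)=g(0)\}$. Product neighbourhoods show that $\Pairs$ is locally path connected, so its path components are open. Let $\Rel_0\subset\Pairs$ consist of the pairs of anchored discs. Inductively, let $\Rel_{m+1}$ be the union of those path components of $\Pairs$ that contain a pair $(f,g)$ for which there is $k\in\A$ with $(f,k),(k,g)\in\Rel_m$. Each $\Rel_m$ is open and symmetric, $\Rel_1$ contains $\Rel_0$ and the diagonal, and $\Rel_m\subset\Rel_{m+1}$. Hence $\bigcup\Rel_m$ is an equivalence relation on $\A$. It is the smallest one with the following properties (compare \cite{Joricke2009}, Definition 3).
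\begin{itemize}
\item[(E1)] Anchored discs with the same centre are equivalent.
\item[(E2)] If a path in $\Pairs$ starts at a pair of equivalent discs, then it ends at such a pair.
\end{itemize}
By (E2), discs that are {\it centre-homotopic}, that is, joined by a path in a fibre of $c$, are equivalent.

Let $Y$ be the set of equivalence classes and $q:\A\to Y$ be the quotient map. Define $\pi:Y\to X$ by $\pi\circ q=c$. For $w\in W$, let $\iota(w)$ be the class of the constant disc at $w$.

\begin{proposition} \label{p:domain}
The map $\pi:Y\to X$ is a Riemann domain, $q$ is continuous and has a continuous local section through each $f\in\A$, and $\iota$ is a section of $\pi$ over $W$. Moreover:
\begin{enumerate}
\item Every $f\in\A$ has a lift $\tilde f\in\A_Y$ with $\tilde f=\iota\circ f$ on $\T$, and $\tilde f(0)=q(f)$.
\item Let $Y'\to X$ be a Riemann domain with a section $\iota'$ over $W$, such that every $f\in\A$ has a lift $f^*$ to $Y'$ equal to $\iota'\circ f$ on $\T$. Then $q(f)\mapsto f^*(0)$ is a well-defined holomorphic map $Y\to Y'$ over $X$, taking $\iota$ to $\iota'$.
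\end{enumerate}
\end{proposition}

\begin{proof}
On a product neighbourhood $N\cong U\times B$, discs with the same centre are centre-homotopic, so $q=\sigma_N\circ c$ for a map $\sigma_N:U\to Y$ with $\pi\circ\sigma_N=\mathrm{id}$. By (E2), if two such maps agree at a point, then they agree on the component of their common domain containing that point. Hence the images of open sets under the maps $\sigma_N$ form a basis for a Hausdorff topology on $Y$ in which $\pi$ is a local homeomorphism. We pull back the complex structure of $X$. The claims about $q$ and $\iota$ are clear.

For $f\in\A$, the map $\tilde f(a)=q(f\circ m_a)$ is a lift of $f|\D$. If $a=\lvert a\rvert e^{i\theta}$ is close to $\T$, then $\zeta\mapsto f(m_a(e^{i\theta}\zeta))$ is anchored and centre-homotopic to $f\circ m_a$, so $\tilde f(a)=\iota(f(a))$ by (E1). This proves (1). It also shows that every point of $Y$ is joined to $\iota(W)$, so $Y$ is connected. It is second countable by the Poincar\'e-Volterra theorem.

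In (2), if $f$ is anchored, then $f^*(0)=\iota'(f(0))$ by (L1). Along a path in $\A$, $f^*(0)$ varies continuously by (L3). Thus, by (L1), the equivalence relation defined by $f^*(0)=g^*(0)$ satisfies (E1) and (E2), and the map is well defined. It is continuous by (L3), applied to local sections of $q$, and hence holomorphic.
\end{proof}

We identify $W$ with the domain $\iota(W)$ in $Y$. By (L1), the analytic discs in $Y$ with boundary in $W$ are exactly the lifts $\tilde f$, $f\in\A$. Therefore
\begin{equation} \label{eq:fibre}
E_Y\phi(y)=\inf_{q(f)=y}H_\phi(f)<\infty, \qquad E_X\phi(x)=\inf_{y\in\pi^{-1}(x)}E_Y\phi(y).
\end{equation}

\section{The disc formula on the Riemann domain} \label{s:formula}

\noindent
A {\it frame} $F$ of {\it level} $m$ for a disc $h\in\A_X$ consists of a division of $\T$ into closed arcs $I_1,\dots,I_p$, $p\geq 2$, in cyclic order, and continuous maps $F_j:I_j\to\A$ with $c\circ F_j=h|I_j$, such that the two discs assigned to each division point form a pair in $\Rel_m$. We write $F(w)$ for $F_j(w)$. Although $F$ may jump, $q\circ F$ is a continuous lift of $h|\T$. Conversely, every lift of $h|\T$ comes from a frame of some level, since $q$ has local sections. For continuous $\phi:W\to\R$, put
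\[ H_\phi(F)=\int_\T H_\phi(F(w))\,d\lambda(w). \]

\begin{lemma} \label{l:key}
Let $F$ be a frame for $h\in\A_X$. Then $h$ has a lift $\tilde h\in\A_Y$ with $\tilde h=q\circ F$ on $\T$. If $\phi:W\to\R$ is continuous and $t>H_\phi(F)$, then there is $g\in\A$ with $q(g)=\tilde h(0)$ and $H_\phi(g)<t$.
\end{lemma}

We postpone the proof and first deduce our main theorem.

\begin{theorem} \label{t:main}
Let $W$ be a domain in a complex manifold $X$.
\begin{enumerate}
\item If $h\in\A_X$, then every lift of $h|\T$ to $Y$ extends to a lift of $h$.
\item For every upper semicontinuous $\phi:W\to[-\infty,\infty)$, the function $E_Y\phi$ is plurisubharmonic and equals $S_Y\phi$. Hence
\[ E_X\phi(x)=\inf_{y\in\pi^{-1}(x)}S_Y\phi(y), \qquad x\in X. \]
\item The map $\pi$ is locally Stein. If $X$ is Stein, so is $Y$.
\end{enumerate}
\end{theorem}

By Proposition \ref{p:domain}(2), $Y$ is the smallest Riemann domain over $X$ that contains $W$ and has property (1).

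\begin{proof}
Statement (1) is contained in Lemma \ref{l:key}.

For (2), note that $S_Y\phi\leq E_Y\phi$ on $Y$, and that $E_Y\phi\leq\phi$ on $W$ because of the constant discs. So it suffices to show that $E_Y\phi$ is plurisubharmonic. If continuous functions $\phi_k$ decrease to $\phi$, then $E_Y\phi_k$ decreases to $E_Y\phi$, so we may assume that $\phi$ is real-valued and continuous. Then $H_\phi$ is continuous on $\A$. Since $q$ has a local section through each disc, $E_Y\phi$ is upper semicontinuous by (\ref{eq:fibre}).

Let $h\in\A_Y$ and let $v:\T\to\R$ be continuous with $v>E_Y\phi\circ h$. For each $w_0\in\T$, choose $f\in\A$ with $q(f)=h(w_0)$ and $H_\phi(f)<v(w_0)$. A local section of $q$ through $f$ provides discs with the same properties, depending continuously on $w$ near $w_0$. By compactness, $\pi\circ h$ has a frame $F$ with $q\circ F=h|\T$ and $H_\phi(F)<\int_\T v\,d\lambda$. The lift in Lemma \ref{l:key} is $h$ by (L1), so $E_Y\phi(h(0))<\int_\T v\,d\lambda$. Taking the infimum over $v$ gives the sub-mean value inequality.

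For (3), let $U\subset X$ be a coordinate ball, and let $d$ be the Euclidean boundary distance on a component $Z$ of $\pi^{-1}(U)$. Suppose $h\in\A_Z$ and $P$ is a polynomial with $d\circ h>\lvert e^P\rvert$ on $\T$. For $a\in\C^n$ with $\lvert a\rvert<1$, the boundary of the disc $\pi\circ h+ae^P$ lifts to $Z$, continuously in $a$. The disc lies in $U$ by convexity, so it lifts by (1). By (L3), the centres of the lifts form a section through $h(0)$ over a ball of radius $\lvert e^{P(0)}\rvert$. Thus $d(h(0))\geq\lvert e^{P(0)}\rvert$. It follows that $-\log d$ is plurisubharmonic, and $Z$ is Stein by Oka's theorem. Finally, a locally Stein Riemann domain over a Stein manifold is Stein \cite{DocquierGrauert1960}.
\end{proof}

To prove Lemma \ref{l:key} in an arbitrary manifold, we use the following theorem of Poletsky (\cite{Poletsky2013}, Theorem 3.1; we use the formulation in \cite{Forstneric2018}, Section 2). Let $K\subset\C^2$ be a compact set with a basis of Stein neighbourhoods and $G:K\to X$ be continuous. Suppose each point of $K$ has a neighbourhood $U$ such that $G|K\cap\overline U$ is a uniform limit of maps holomorphic near $K\cap\overline U$. Then the graph of $G$ has a Stein neighbourhood in $\C^2\times X$. We apply it in the same way as in \cite{Forstneric2018}.

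\begin{lemma} \label{l:approximation}
Let $I\subset L$ be compact subsets of $\C$ with connected complements, where $I$ has no interior and may be empty. Let
\[ K=(L\times\{0\})\cup(I\times\overline\D). \]
Let $G:K\to X$ be continuous, with $G(\cdot,0)$ holomorphic on the interior of $L$ and $G(w,\cdot)$ holomorphic on $\D$ for $w\in I$. Then $G=R\circ\xi$, where $\xi:K\to\C^N$ is a uniform limit of polynomial maps and $R$ is a holomorphic map into $X$ from a neighbourhood of $\xi(K)$.
\end{lemma}

\begin{proof}
The set $K$ is polynomially convex, since $L\times\overline\D$ is, and a point of $L\times\overline\D$ outside $K$ is separated from $K$ by a polynomial of the form $zP(w)$.

Let $u:K\to\C$ have the properties assumed of $G$. By Mergelyan's theorem, $u(\cdot,0)$ is a uniform limit of polynomials on $L$. The difference $u(w,z)-u(w,0)$ vanishes on $L\times\{0\}$. Using a partition of unity $(a_i)$ on $I$, we approximate it on $I\times\overline\D$ by a finite sum $\sum a_i(w)(u(w_i,z)-u(w_i,0))$ with $w_i\in I$. By Mergelyan's theorem in each variable, this sum is approximated on $I\times\overline\D$ by polynomials divisible by $z$. Hence $u$ is a uniform limit of polynomials on $K$.

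The same argument works on the intersection of $K$ with a small closed bidisc centred at a point of $K$ (with nothing subtracted if the bidisc misses $\{z=0\}$). Applying it in coordinates on $X$, we see that $G$ satisfies the hypothesis of Poletsky's theorem. Embed a Stein neighbourhood of the graph of $G$ as a closed submanifold of $\C^N$, and let $\xi$ be the graph map followed by the embedding. The previous paragraph applies to the components of $\xi$. For $R$, take a holomorphic retraction of a neighbourhood onto the submanifold \cite{DocquierGrauert1960}, followed by the projection to $X$.
\end{proof}

By adding a constant, we can make the approximating polynomial maps agree with $\xi$ at a given point.

\begin{proof}[Proof of Lemma \ref{l:key}]
We use induction on the level of $F$. Step 1 solves a model problem in $\C^2$, Step 2 treats level $0$, and Step 3 lowers the level.

\smallskip\noindent
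{\it Step 1.} Let $I\subset\T$ be the union of disjoint closed proper arcs $I_1',\dots,I_p'$, and let $\partial I$ be the set of their end points. Set
\begin{align*}
K&=(\overline\D\times\{0\})\cup(I\times\overline\D),\\
\Gamma&=((\T\setminus I)\times\{0\})\cup(I\times\T)\cup(\partial I\times[0,1]).
\end{align*}
Let $\mu$ be the probability measure on the compact set $\Gamma$ given by $\lambda$ on $(\T\setminus I)\times\{0\}$ and by $\lambda\times\lambda$ on $I\times\T$. Let $J_j$ be a homeomorphism of $\overline\D$ onto $\{z\in\overline\D:\Im z\geq 0\}$, conformal on $\D$, that takes $I_j'$ onto the semicircle. Define $\beta_k\in\A_{\C^2}$ by
\[ \beta_k(w)=(w,B_k(w)), \qquad B_k=\sum_{j=1}^p\big(J_j^{2k}-J_j(0)^{2k}\big). \]
Then $\beta_k(0)=(0,0)$, and we claim that the following hold as $k\to\infty$.
\begin{itemize}
\item[(a)] $B_k\to 0$ uniformly on compact subsets of $\overline\D\setminus I$.
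\item[(b)] Each neighbourhood of $K$ eventually contains $\beta_k(\overline\D)$, and each neighbourhood of $\Gamma$ eventually contains $\beta_k(\T)$.
\item[(c)] The image of $\lambda$ under $\beta_k$ converges weakly to $\mu$.
\end{itemize}
Indeed, $\lvert J_j\rvert<1$ on $\overline\D\setminus I_j'$. This gives (a), and shows that $B_k-J_j^{2k}\to 0$ uniformly near $I_j'$. Now $J_j^{2k}$ maps $\overline\D$ into $\overline\D$, $I_j'$ into $\T$, and $\T\setminus I_j'$ into $[0,1]$, so (b) follows. By (a) and the Stone-Weierstrass theorem, (c) reduces to the statement that
\[ \int_{I_j'}a\,J_j^{2kl}\,d\lambda\to 0 \]
for continuous functions $a$ and integers $l\neq 0$. This is the Riemann-Lebesgue lemma, as $J_j$ maps the interior of $I_j'$ diffeomorphically onto the open semicircle.

\smallskip\noindent
{\it Step 2.} Suppose $F$ has level $0$. Then $F(w)$ is anchored, and in particular $h(w)\in W$, for $w$ near the division points. Choose closed arcs $I_j'$ in the interiors of the arcs $I_j$, so large that, with $I=\bigcup I_j'$, the disc $F(w)$ is anchored for all $w\in(\T\setminus I)\cup\partial I$, and
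\[ \int_{\T\setminus I}\phi\circ h\,d\lambda+\int_I H_\phi(F(w))\,d\lambda(w)<t. \]
Define $G:K\to X$ by $G(w,0)=h(w)$ and by $G(w,z)=F(w)(z)$ for $w\in I$. Then $G(\Gamma)\subset W$ and $\int\phi\circ G\,d\mu<t$.

Write $G=R\circ\xi$ as in Lemma \ref{l:approximation}. Choose $\eta>0$ such that $R$ is defined on the $2\eta$-neighbourhood of $\xi(K)$ and maps the $2\eta$-neighbourhood of $\xi(\Gamma)$ into $W$. Choose a polynomial map $P$ with $\lvert P-\xi\rvert<\eta$ on $K$, $P(0,0)=\xi(0,0)$, and $\int\phi\circ R\circ P\,d\mu<t$. By (b) and (c), for all large $k$, the discs
\[ g_s=R\circ(P\circ\beta_k+s), \qquad s\in\C^N,\ \lvert s\rvert<\eta, \]
belong to $\A$, and $H_\phi(g_0)<t$. By (L3), their lifts $\tilde g_s(w)$ are continuous in $(s,w)$.

By (L2), $q\circ F$ extends to a lift of $h$ over an annulus $\overline\D\setminus D_r$, $r<1$. Take $w_0\in\T\setminus I$ and let $Q$ be the union of $\overline D_r$ and the radius from $0$ to $w_0$. By (a), if $k$ is large, then $s(w)=\xi(w,0)-P(\beta_k(w))$ has norm less than $\eta$ on $Q$. So $w\mapsto\tilde g_{s(w)}(w)$ is a lift of $h|Q$. Its value at $w_0$ is $\iota(h(w_0))$, which equals $q(F(w_0))$ since $F(w_0)$ is anchored. The intersection of $Q$ and the annulus is connected, so the two lifts agree there and define a lift $\tilde h$ of $h$. Since $s(0)=0$, we have $\tilde h(0)=q(g_0)$, and we take $g=g_0$.

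\smallskip\noindent
{\it Step 3.} Suppose the lemma holds for level $m$, and let $F$ have level $m+1$. Let $w_j$ be the point where $I_j$ ends and $I_{j+1}$ begins, indices being taken modulo $p$. There are a path $(f_j^\tau,g_j^\tau)$, $\tau\in[1,2]$, in $\Pairs$, starting at $(F_j(w_j),F_{j+1}(w_j))$, and a disc $k_j$, such that
\[ (f_j^2,k_j),\ (k_j,g_j^2)\in\Rel_m. \]
Let $L$ be the union of $\overline\D$ and the spikes $[1,2]w_j$, and extend $h$ to $L$ by $h(\tau w_j)=f_j^\tau(0)$. By Lemma \ref{l:approximation} with $I=\varnothing$, we can write $h=R\circ\xi$ on $L$.

Let $\alpha_j$ be the path in $L$ that runs inward along the spike at $w_{j-1}$, along $I_j$, and outward along the spike at $w_j$. Let $\alpha_j'$ be the constant path at $2w_j$. Then $h\circ\alpha_j$ is the path of centres of the path $\Phi_j$ in $\A$ made up of $g_{j-1}$ reversed, $F_j$, and $f_j$. Likewise, $h\circ\alpha_j'$ is the path of centres of the constant path $\Phi_j'=k_j$. In the cyclic sequence $\Phi_1,\Phi_1',\dots,\Phi_p,\Phi_p'$, the end of each path and the beginning of the next form a pair in $\Rel_m$.

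For small $\delta>0$, consider the Jordan domain
\[ \Omega_\delta=\D\cup\bigcup_j\{\tau e^{i\theta}w_j:0<\tau<2,\ \lvert\theta\rvert<\delta\}. \]
Its boundary consists of $2p$ arcs with parametrisations that converge uniformly to the paths $\alpha_j$ and $\alpha_j'$ as $\delta\to 0$. We choose them so that each point of $\T\cap\partial\Omega_\delta$ has the same parameter as on the corresponding $\alpha_j$. We regard maps on $\overline\Omega_\delta$ as discs by means of a Riemann map fixing $0$. Fix an interior point $w_0$ of $I_1$ and a product neighbourhood $N_0$ of $F(w_0)$, with its section $\sigma=\sigma_{N_0}$.

Let $\epsilon>0$. By Lemma \ref{l:moving}, there is $\eta>0$ with the following property. Let $P$ be a polynomial map with $\lvert P-\xi\rvert<\eta$ on $L$ and $P(0)=\xi(0)$, and let $\delta$ be small enough, depending on $P$. Then for every $s\in\C^N$ with $\lvert s\rvert<\eta$, the map
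\[ h_s=R\circ(P+s) \]
is defined on $\overline\Omega_\delta$, and its restrictions to the $2p$ boundary arcs are the paths of centres of paths in $\A$ within $\epsilon$ of $\Phi_j$ and $\Phi_j'$. Since $\Rel_m$ is open, if $\epsilon$ is small, these paths form a frame $F^s$ of level $m$ for $h_s$, with $F^s(w_0)\in N_0$.

Now $H_\phi(F^0)$ is the integral of $H_\phi(F^0(w))$ against the harmonic measure $\omega$ of $\Omega_\delta$ at $0$. As $\D\subset\Omega_\delta$, we have $\omega\geq\lambda$ on $\T\cap\partial\Omega_\delta$, a set of $\lambda$-measure $1-p\delta/\pi$. Thus $\omega-\lambda$ has total variation at most $2p\delta/\pi$. On $\T\cap\partial\Omega_\delta$, the disc $F^0(w)$ is within $\epsilon$ of $F(w)$. Also, $H_\phi$ is continuous, and so is bounded near the compact images of the paths $\Phi_j$ and $\Phi_j'$. Hence $H_\phi(F^0)<t$ if $\epsilon$ and $\delta$ are small. We fix such $\epsilon$, $\eta$, $P$, and $\delta$.

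By the induction hypothesis, each $h_s$ has a lift $\tilde h_s$ with $\tilde h_s(w_0)=\sigma(h_s(w_0))$. By (L3), $\tilde h_s(w)$ is continuous in $(s,w)$. Therefore
\[ \tilde h(w)=\tilde h_{\xi(w)-P(w)}(w), \qquad w\in\overline\D, \]
is a lift of $h$. It takes the value $\sigma(h(w_0))=q(F(w_0))$ at $w_0$, so it equals $q\circ F$ on $\T$. Finally, $\tilde h(0)=\tilde h_0(0)$, so the induction hypothesis for $h_0$ and $F^0$ provides $g$.
\end{proof}

We turn to conditions that make $\pi$ bijective. Following \cite{LarussonPoletsky2013}, a {\it $W$-disc structure} on $X$ is a family of continuous sections of $c$ over the members of an open cover of $X$, any two of which have centre-homotopic values at each point where both are defined.

\begin{corollary} \label{c:sufficient}
Let $W$ be a domain in a complex manifold $X$. If $\pi$ has a section over $X$, then $\pi$ is bijective and $S_X\phi=E_X\phi$ for every upper semicontinuous $\phi:W\to[-\infty,\infty)$. This happens in each of the following cases.
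\begin{enumerate}
\item $X$ carries a $W$-disc structure.
\item $X$ is Stein and every holomorphic function on $W$ extends to $X$.
\item There are a smooth exhaustion $\rho:X\to\R$ and $a\in\R$ such that $\{\rho>a\}\subset W$ and the Levi form of $\rho$ has at least two positive eigenvalues at every point of $\{\rho\leq a\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The image of a section is open and closed in $Y$, so it is all of $Y$. The disc formula is then Theorem \ref{t:main}(2).

(1) Composing the local sections of $c$ with $q$ gives a section of $\pi$.

(2) By Theorem \ref{t:main}(3), $Y$ embeds as a closed submanifold of some $\C^N$. The map $\iota:W\to\C^N$ extends to $X$. By the identity theorem, the extension takes values in $Y$ and is a section of $\pi$.

(3) After increasing $a$ slightly and perturbing $\rho$, we may assume that $\rho$ is a Morse function. Let $\Omega_t=\{\rho>t\}$, $t\leq a$. As $\rho$ has no local maxima in $\{\rho\leq a\}$, every component of $\Omega_t$ meets $\Omega_a$, so $\iota|\Omega_a$ has at most one extension to a section over $\Omega_t$. The set of $t$ for which it has one is therefore closed. Since $\rho$ is bounded below, it suffices to show that a section $\sigma$ over $\Omega_t$ extends to $\Omega_{t'}$ for some $t'<t$.

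Let $\rho(x)=t$. In local coordinates, take a complex $2$-plane through $x$ on which the Levi form at $x$ is positive. The zero set of the Levi polynomial in this plane contains a small analytic disc $h$ with $h(0)=x$ and $h(\overline\D\setminus\{0\})\subset\Omega_t$. By Theorem \ref{t:main}(1) and (L1), $h$ has a lift $\tilde h$ equal to $\sigma\circ h$ off the origin. Moreover, $x$ has arbitrarily small neighbourhoods $U$ with $U\cap\Omega_t$ connected. This is clear at a regular point. At a critical point it follows from the Morse lemma, since the real Hessian has at least two positive eigenvalues. For such $U$, the section over $U$ through $\tilde h(0)$ agrees with $\sigma$ on $U\cap\Omega_t$. Hence $\sigma$ extends continuously to $\overline\Omega_t=\{\rho\geq t\}$. By (L2) it extends to a neighbourhood of this set, and so to some $\Omega_{t'}$.
\end{proof}

The hypotheses of Theorems 3 and 4 in \cite{LarussonPoletsky2013} each provide a $W$-disc structure, so by (1), both theorems hold in every complex manifold. Case (1) also removes their requirement, called (N), that the structure contain the constant discs in $W$. Case (3) contains Theorem 1.1 of \cite{Drnovsek2012}, where the Levi form condition is imposed on all of $X$ and $W=\{\rho>a\}$ (this set is connected, by Morse theory). Case (2) applies to any domain in a Stein manifold, viewed as a subset of its envelope of holomorphy. It implies that the envelope is covered by discs with boundary in the domain, which for surfaces is part of J\"oricke's theorem \cite{Joricke2009}. Unlike her, we do not control the homotopy classes of the discs.

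\begin{example}
A $W$-disc structure need not exist when $\pi$ is bijective. Let $X=\C$ and $W=\C\setminus\Z$. The identity maps of the discs $\overline D_{m+1/2}$, $m\geq 1$, have lifts that agree with $\iota$ on their boundaries and hence at $i$. They form a section of $\pi$. On the other hand, the discs in a $W$-disc structure would all lie in one component of $\A$. Their boundaries would have the same winding numbers about the integers, almost all zero, so their centres would omit almost all integers.
\end{example}

\section{A necessary and sufficient condition}

\noindent
We now prove the converse of Corollary \ref{c:sufficient} for domains in Stein manifolds. We do not assume that $X$ is pseudoconvex.

\begin{theorem} \label{t:iff}
Let $W\subset X$ be domains in a Stein manifold $M$. The following are equivalent.
\begin{enumerate}
\item $S_X\phi=E_X\phi$ for every upper semicontinuous $\phi:W\to[-\infty,\infty)$.
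\item $S_X\phi=E_X\phi$ for every continuous plurisubharmonic $\phi:W\to\R$.
\item The map $\pi:Y\to X$ is bijective. That is, every point of $X$ is the centre of a disc in $\A$, and any two discs in $\A$ with the same centre are equivalent.
\end{enumerate}
If $X$ is Stein, these are also equivalent to the following.
\begin{enumerate}
\item[(4)] $S_X\phi=E_X\phi$ whenever $\phi$ is the real part of a holomorphic function on $W$.
\end{enumerate}
\end{theorem}

When $X$ is not Stein, we have no supply of holomorphic functions separating the sheets of $Y$. Instead we use two discs that cross in $X$ but not in $Y$. Roughly, logarithmic poles along both discs force a subextension on $X$ to have Lelong number $2$ at the crossing, whereas on each sheet of $Y$ we can keep the Lelong number at most $1$. Our plurisubharmonic function on $Y$ is built by the familiar device of cutting off a logarithmic pole along a subvariety, as in \cite{Demailly1990}.

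\begin{proof}
By Theorem \ref{t:main}, (3) implies (1), and (1) implies (2), which implies (4).

Suppose the open set $\pi(Y)$ is not all of $X$. Then there is a coordinate ball in $\pi(Y)$ with a boundary point $x\in X\setminus\pi(Y)$. A plurisubharmonic function on $X$ that is nonpositive on $W$ is nonpositive on $\pi(Y)$, and hence at $x$, because a ball is not thin at its boundary points. So for $\phi=0$ we have $S_X\phi(x)=0$ and $E_X\phi(x)=\infty$, and (4) fails.

It remains to consider the case that $\pi(y_1)=\pi(y_2)=x$ with $y_1\neq y_2$. First let $X$ be Stein. Then so is $Y$, and there is a holomorphic function $F$ on $Y$ with $F(y_1)=1$ and $F(y_2)=-1$. Take a holomorphic function $\ell$ on $X$ with $\ell(x)=0$ and $d\ell(x)\neq 0$, and let $\phi=\Re(F\ell)$ on $W$. By the mean value property on lifted discs,
\[ E_X\phi(x')=\inf_{y\in\pi^{-1}(x')}\Re\big(F(y)\ell(x')\big). \]
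Hence $E_X\phi(x)=0$, while $E_X\phi(x')\leq-\lvert\Re\ell(x')\rvert+O(\lvert x'-x\rvert^2)$ near $x$. So $E_X\phi$ has a negative average over the boundary of some small disc centred at $x$. This average bounds $S_X\phi(x)$ from above, so (4) fails.

In dimension $1$, $X$ is always Stein. We therefore assume that $\dim M\geq 2$ and show in three steps that (2) fails. We view $M$ as a closed submanifold of $\C^N$, with a holomorphic retraction $r$ of a neighbourhood onto $M$.

\smallskip\noindent
{\it Step 1.} Choose $f_1,f_2\in\A$ with $q(f_j)=y_j$. Small perturbations that fix the centres do not change the classes. Let $\Sigma_b$ denote the disjoint union of two copies of $D_b$, and view the two discs as a single map $f$ on $\overline\Sigma_1$. After a dilation, $f$ is holomorphic near $\overline\Sigma_b$ for some $b>1$, with $f(\overline\Sigma_b)\subset X$ and $f(\overline\Sigma_b\setminus\Sigma_1)\subset W$. Replace $f_j(\zeta)$ by $r(f_j(\zeta)+\zeta P_j(\zeta))$, for generic small polynomial maps $P_j$. As $\dim M\geq 2$, transversality gives the following properties on $\overline\Sigma_b$: the map $f$ is an immersion, it has distinct tangent lines at distinct points with the same image, and only the two centres are mapped to $x$. In particular, only finitely many pairs of distinct points have the same image.

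These properties persist under small perturbations fixing the centres. By Drinovec Drnov\v sek and Forstneri\v c (\cite{DrnovsekForstneric2007}, Theorem 1.1), a holomorphic map of a closed disc into a Stein manifold of dimension at least $2$ can be approximated, uniformly on compact subsets of the open disc, by proper holomorphic maps with the same centre. So we may assume that $f$ extends to a proper holomorphic map $\Sigma_{b'}\to M$ for some $b'>b$. Its image is a closed analytic curve $\Lambda$. Let $V=f(\overline\Sigma_1)$. Choose $a\in(1,b)$ such that $f(\partial\Sigma_a)$ misses both $V$ and the singular set of $\Lambda$.

We claim that there is a continuous plurisubharmonic function $\psi\geq 0$ on $M$ with
\begin{equation} \label{eq:psi}
\psi=0\ \text{ near } V, \qquad \psi>2\ \text{ on } f(\partial\Sigma_a).
\end{equation}
Let $\hat f$ be the lift of $f$ to the normalisation $\hat\Lambda$ of $\Lambda$. It is open, and injective off a finite set in $\Sigma_b$, hence injective on $\Sigma_b$. So $\hat f(\overline\Sigma_1)$ is a union of two disjoint closed coordinate discs, and is Runge in $\hat\Lambda$, which has no compact components. Given $\zeta\in\partial\Sigma_a$, take a holomorphic function $k$ on $\hat\Lambda$ with $k(\hat f(\zeta))=1$ and $\lvert k\rvert<1$ on $\hat f(\overline\Sigma_1)$. Since $f(\zeta)$ is a regular point of $\Lambda$, Cartan's Theorem A, applied to the conductor, gives a holomorphic function $d$ on $M$ that is a universal denominator for $\Lambda$ and does not vanish at $f(\zeta)$. The functions $dk^m$ are holomorphic on $\Lambda$ and extend to $M$ by Theorem B. For large $m$, their modulus is greater at $f(\zeta)$ than anywhere on $V$. By compactness, there are holomorphic functions $g_1,\dots,g_l$ on $M$ such that $\max\lvert g_i\rvert$ is less than $1$ on $V$ and greater than $1$ on $f(\partial\Sigma_a)$. A large multiple of $\max(0,\max\lvert g_i\rvert-1)$ satisfies (\ref{eq:psi}).

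\smallskip\noindent
{\it Step 2.} We pull back $\psi$ and the squared Euclidean norm $\rho$ to $Y$ and keep their names. Note that $\rho$ is strictly plurisubharmonic on $Y$. By Proposition \ref{p:domain} and (L1), $f$ has a lift $\tilde f:\overline\Sigma_b\to Y$ that equals $\iota\circ f$ off $\Sigma_1$ and takes the centres to $y_1$ and $y_2$. By (\ref{eq:psi}) and the proper mapping theorem,
\[ Z=\tilde f(\overline\Sigma_a)\cap\{\psi<2\} \]
is a closed analytic curve in $\{\psi<2\}$. It has no compact irreducible components, so it is Stein, and it has a Stein neighbourhood by Siu's theorem \cite{Siu1976}. Hence the compact set $Z_1=Z\cap\{\psi\leq 1\}$ has a neighbourhood $O\subset\{\psi<2\}$ with a holomorphic map $\gamma:O\to\C^\nu$ whose components generate the ideal sheaf of $Z$ on $O$.

Let $\chi:Y\to[0,1]$ be smooth, with compact support in $O$, and equal to $1$ near $Z_1$. On $\{\psi\leq 1\}$, define $\theta=\chi\log\lvert\gamma\rvert$, extended by zero outside $O$. This function is bounded above, has compact support, is plurisubharmonic near $Z_1$, and is smooth near all other points of $\{\psi\leq 1\}$. So $\theta+A\rho$ is plurisubharmonic on $\{\psi<1\}$ for some $A>0$. For $0<\epsilon<1$, choose $m_\epsilon>0$ with $m_\epsilon/2+\log\epsilon>\sup\theta$, and set
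\[ u_\epsilon=\begin{cases} A\rho+\max(\theta,\,m_\epsilon\psi+\log\epsilon) & \text{on }\{\psi<1\},\\ A\rho+m_\epsilon\psi+\log\epsilon & \text{on }\{\psi>1/2\}.\end{cases} \]
This is a continuous plurisubharmonic function $Y\to\R$. Let $\phi_\epsilon=u_\epsilon\circ\iota$.

\smallskip\noindent
{\it Step 3.} Below, $C$ denotes positive constants independent of the small parameters $\epsilon$ and $\tau$. For $s\in\C^N$ with $\lvert s\rvert\leq\epsilon$, the discs $r(f_j+s)|\overline\D$ belong to $\A$ and have boundaries within $C\epsilon$ of $f(\partial\Sigma_1)$. On these boundaries, $\psi=0$, $\chi\circ\iota=1$, and $\lvert\gamma\circ\iota\rvert\leq C\epsilon$, so $\phi_\epsilon\leq\log\epsilon+C$. The discs cover all points of $M$ within $\epsilon$ of $V$. By the maximum principle,
\begin{equation} \label{eq:tube}
S_X\phi_\epsilon\leq\log\epsilon+C \quad\text{within distance $\epsilon$ of $V$}.
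\end{equation}

For some $\delta>0$, the map
\[ \kappa(z_1,z_2)=r\big(f_1(z_1)+f_2(z_2)-x\big) \]
is holomorphic near $\overline D_\delta\times\overline D_\delta$, takes values in $X$, and maps both axes into $V$. For $0<\tau<\delta$, consider the annulus $\{z_1z_2=\tau^2\}$ in this bidisc. On its boundary one coordinate has modulus $\tau^2/\delta$, so $\kappa$ maps the boundary to within $C_1\tau^2$ of $V$, for some constant $C_1$. Put $\epsilon=C_1\tau^2$ and $x_\tau=\kappa(\tau,\tau)$. By (\ref{eq:tube}) and the maximum principle on the annulus, applied to each subextension,
\begin{equation} \label{eq:upper}
S_X\phi_\epsilon(x_\tau)\leq 2\log\tau+C.
\end{equation}

On the other hand, $E_Y\phi_\epsilon\geq u_\epsilon$, and $\psi(x_\tau)=0$ for small $\tau$. So (\ref{eq:fibre}) gives
\[ E_X\phi_\epsilon(x_\tau)\geq\inf_{y\in\pi^{-1}(x_\tau)}\theta(y). \]
The only points of $Z$ over $x$ are $y_1$ and $y_2$. Since $\chi$ has compact support, $\theta$ is bounded below on the part of $\pi^{-1}(x_\tau)$ outside fixed small neighbourhoods of $y_1$ and $y_2$, uniformly for small $\tau$. Because $y_1\neq y_2$, the curve $Z$ has just one branch at $y_j$, which is smooth and is mapped by $\pi$ onto the branch of $f_j$ at the centre. Near $y_j$, $\lvert\gamma\rvert$ is comparable to the distance to this branch. Now
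\[ x_\tau=x+\tau\big(f_1'(0)+f_2'(0)\big)+O(\tau^2), \]
and $f_1'(0)$, $f_2'(0)$ are linearly independent, so $x_\tau$ has distance at least $\tau/C$ from each of the two branches. We conclude that
\begin{equation} \label{eq:lower}
E_X\phi_\epsilon(x_\tau)\geq\log\tau-C.
\end{equation}
By (\ref{eq:upper}) and (\ref{eq:lower}), $S_X\phi_\epsilon(x_\tau)<E_X\phi_\epsilon(x_\tau)$ for small $\tau$, so (2) fails.
\end{proof}

Our last example shows that the Stein manifold $M$ cannot be omitted from Theorem \ref{t:iff}.

\begin{example} \label{e:quotient}
Let $X'$ be the complement in $\mathbb P^2$ of the three coordinate points, and let $\omega=e^{2\pi i/3}$. The map $[z_0:z_1:z_2]\mapsto[z_0:\omega z_1:\omega^2z_2]$ generates a free action of $\Z/3\Z$ on $X'$. Let $X$ be the quotient, and let $W$ be the image in $X$ of a small ball $W'\subset X'$ whose three translates are disjoint.

Let $y\in X'$ and let $U\subset W'$ be open and nonempty. Some projective line through $y$ meets $U$ and avoids the coordinate points. Removing from this line a small disc in $U\setminus\{y\}$ leaves an analytic disc in $X'$ with centre $y$ and boundary in $U$. Consequently, for every upper semicontinuous $\phi$ on $W$, both $E_X\phi$ and $S_X\phi$ equal the constant $\inf_W\phi$, and the disc formula holds.

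However, every disc in $\A$ lifts to the covering space $X'$ with boundary in $W'$. Proposition \ref{p:domain}(2) gives a map $Y\to X'$ over $X$, and the discs just constructed show that it is surjective. Thus every fibre of $\pi$ has at least three points.
\end{example}

\end{document}
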